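# Universality and Optimal Depth of Complexified Quantum Signal Processing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Space-time dual circuits, weak measurements and optical squeezing all lead to quantum signal processing (QSP) sequences with a complex signal. These sequences take values in SL(2,ℂ), but it has remained open which functions they can approximate and at what cost. In this work, we prove a QSP theorem for sl(2,ℂ). First, we show that real phases suffice to approximate every SL(2,ℂ)-valued function of the signal that respects analyticity and the symmetries of the sequence. Next, for analytic targets on sets of non-real signals, we show that error ε is reached with at most $(4/\gamma+o(1))\ln(1/\varepsilon)$ signal operators, where γ is an explicit potential-theoretic quantity. The constant 4 is optimal. For every target outside an explicit exceptional class, the bound is within a factor of two of the best possible. Finally, we apply these results to the kicked Ising chain, to hybrid circuits and to robust squeezing.

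## I. Introduction

Exchanging space and time in a periodic quantum circuit generally turns a unitary evolution into a non-unitary one. This duality has become a useful tool in the study of quantum chaos and monitored dynamics [1,2]. Bastidas and Joven [3] observed that the dual of one period of the kicked Ising chain is a quantum signal processing (QSP) sequence with a complex signal. They identified sl(2,ℂ) as the underlying algebra and related the sequences to Lorentz transformations, bosonic operations and the nonlinear Fourier transform. They did not prove which functions the sequences can approximate.

For su(2), the usefulness of QSP rests on theorems of exactly this kind [4–7]. Related results include the density of polynomial loops in compact groups [8], approximation rates for such loops [9], and the recent synthesis of continuous and analytic transformations of unknown unitaries [10]. All of them concern unitary signals. For su(1,1), Rossi *et al.* [11] studied the density of a single matrix element and the growth of the length with the signal range. Bernard and Wiebe [12] characterized su(1,1) polynomials by their roots. To our knowledge, there is no approximation theorem for a general complex signal. Even for su(1,1), we know of no bound on the cost of approximating the full matrix.

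In this work, we address both questions. Theorem 1 determines the uniform closure of the sequences, on signal sets that may contain real, imaginary and general complex values at once. Theorem 2 gives the length needed for an analytic target on a set of non-real signals, with the optimal worst-case leading constant. It also reveals a speed limit: a long sequence is needed even to approximate a constant non-unitary gate.

Several ideas that we use are classical. The use of lemniscates and Green functions goes back to Bernstein and Walsh [13,14]. Our last construction step is a nonlinear variant of the spectral factorization of loops [8]. The trace obstruction behind the constant 4 is modeled on worst-case examples in gate synthesis [15] and in the lifting of modular matrices [16]. Equivariant approximation by rational maps is studied in Refs. [17,18], whereas QSP requires poles at two fixed points and control of their order. The main new ingredient is Proposition 1, which enforces the determinant and unitarity constraints exactly while only doubling the degree.

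The paper is organized as follows. Section II explains how complex signals arise, and Section III describes the sequences algebraically. Section IV contains the construction. We prove universality in Section V and the depth bounds in Section VI. Section VII discusses physical consequences. Two technical steps are given in the appendices.

## II. Motivation: Dual quantum circuits and complex signals

Let us begin with the Floquet operator of a ring with an even number $N$ of spins,

$$
U_{\rm F}=e^{i\sum_j\alpha_jX_j}\,e^{i\sum_j(\theta Z_jZ_{j+1}+\phi_jZ_j)} .
$$

Its trace in the $Z$ basis is an Ising partition function with transfer matrix $e^{i\theta}+e^{-i\theta}X$. This matrix has eigenvalues $2\cos\theta$ and $2i\sin\theta$. For $\sin2\theta\neq0$, we therefore obtain

$$
{\rm Tr}\,U_{\rm F}=(2i\sin2\theta)^{N/2}\Big(\prod_j\cos\alpha_j\Big)\,{\rm Tr}\prod_{r=1}^Ne^{iwX}e^{i\phi_rZ},
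\qquad e^{2iw}=-i\cot\theta . \tag{1}
$$

The signal $w$ is complex except at the dual-unitary points. Following Ref. [3], we thus study

$$
V_{\vec\phi}=e^{i\phi_0Z}\prod_{r=1}^{N}e^{iwX}e^{i\phi_rZ},
\qquad w=\frac{\delta+i\eta}{2},\qquad \phi_r\in\mathbb R . \tag{2}
$$

The phases are real, so the same sequence must be unitary at every real signal. This constraint holds even when no real signal ever occurs in the application, and it governs the cost of approximation.

We take $N$ even throughout. Since $e^{-iwX}=e^{i\pi Z/2}e^{iwX}e^{-i\pi Z/2}$, one extra signal operator converts odd sequences for a target $F$ into even sequences for $Fe^{iwX}$, and conversely.

## III. Quantum signal processing with sl(2,ℂ) and Laurent polynomials

To make the constraint explicit, we use the fixed change of basis $(X,Y,Z)\mapsto(Z,X,Y)$. The signal operator becomes ${\rm diag}(e^{iw},e^{-iw})$, and the phases become real rotation matrices. We also define

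$$
z=e^{2iw}=e^{i\delta-\eta}.
$$

The unit circle $\mathbb T$ corresponds to su(2) QSP, and the segment $0<z<1$ to su(1,1) QSP. The open unit disc $\mathbb D$ contains all signals with $\eta>0$.

We call a set *symmetric* if it is invariant under complex conjugation. We call a function *real* if $f(\bar z)=\overline{f(z)}$ entrywise. For a matrix function, we write $\widetilde M(z)=M(1/z)^T$. The adjugate is denoted by ${\rm adj}\,M$, and $\|\cdot\|$ is the operator norm, or its supremum for functions.

**Lemma 1.** *The sequences (2) of even length $N\le2n$ are exactly the elements of the set $\mathcal V_n$ of real matrix Laurent polynomials $V(z)$ of degree at most $n$ with*

$$
\det V=1,\qquad \widetilde VV=1 .
$$

*Proof.* This is the standard layer stripping argument [5,6]. Each factor in Eq. (2) satisfies these identities in the variable $\zeta=e^{iw}$. Conversely, write $V=\sum_{|j|\le N}C_j\zeta^j$ with $j\equiv N$ mod 2 and $N\geq1$. The identities give $\det C_N=0$ and $C_{-N}=({\rm adj}\,C_N)^T$. Choose $O\in{\rm SO}(2)$ so that the second column of $C_NO$ vanishes. The first column of $C_{-N}O$ then vanishes too. Hence $VO\,{\rm diag}(\zeta^{-1},\zeta)$ has degree at most $N-1$ and satisfies the same identities. The induction ends at an element of SO(2). ∎

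In particular, $V$ is unitary on $\mathbb T$. Since $\|A^{-1}\|=\|A\|$ in SL(2,ℂ), we also have

$$
V(1/z)=V(z)^{-T},\qquad \|V(1/\bar z)\|=\|V(z)\| . \tag{3}
$$

It is therefore enough to consider signals in the closed disc.

## IV. Synthesis of sl(2,ℂ) quantum signal processing sequences

Approximating the four entries of a target separately destroys both identities in Lemma 1. In this section, we show how to preserve them. The error will be controlled by powers of a scalar weight $R$, which we choose later.

**Proposition 1.** *Let $R$ be a real rational function with $|R|<1$ on $\mathbb T$, whose only pole in $\overline{\mathbb D}$ is at the origin and has order $k\ge1$. Suppose that*

$$
\Lambda=\{z\in\overline{\mathbb D}:|R(z)|\le1\}
$$

*is the disjoint union of symmetric compact sets $\Lambda_0\supset\mathbb T$ and $\Lambda_1$, where $\Lambda_1$ may be empty. Let $F$ be a real holomorphic map from a neighborhood of $\Lambda$ to* SL(2,ℂ) *that is unitary on $\mathbb T$. Then there are constants $C$, $n_0$ and $\tau<1$ such that, for every large $m$, some $V\in\mathcal V_{2km+n_0}$ satisfies*

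$$
\|V-F\|\le C|R|^m\ \text{ on }\Lambda_1,
\qquad
\|V-F\|\le C(|R|^m+\tau^m)\ \text{ on }\Lambda_0 . \tag{4}
$$

*Proof.* Constants below are independent of $m$ and of the auxiliary function $\xi$ introduced in Step 1.

*Step 1: Preparation.* By the maximum principle, every component of $\{z\in\mathbb D:|R|>1\}$ contains the origin, so this set is connected. Runge's theorem then gives Laurent polynomials $p,q$ that approximate $F_{22},-F_{12}$ on $\Lambda$. Averaging with their conjugates makes them real. After a small real perturbation, they have no common zero in $\mathbb C\setminus\{0\}$.

Bézout's identity now provides $G\in{\rm SL}_2(\mathbb R[z,z^{-1}])$ with first row $(p,q)$. Since $\det F=1$, we can arrange that $|(GF)_{11}-1|<1/4$ on $\Lambda$. Let $n_0$ be the degree of $G$.

For $\rho,t>1$, define

$$
\Delta=\{|z|<\rho\},\qquad \mathcal A=\{\rho^{-1}<|z|<\rho\},
$$
$$
U_j=\{z\in\Delta:|R|<t^j\},\qquad W_j=\{z\in\Delta:|R|>t^j\},
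$$

where $W_j$ includes the origin. By compactness, we can take $\rho$ and $t$ so close to 1 that the following hold:

- $R$ has no further pole in $\overline\Delta$, and $|R|\le\tau<1$ on $\mathcal A$.
- $F$ is bounded and holomorphic on $U_3$, where $|(GF)_{11}-1|<1/4$.
- $U_3$ is the disjoint union of symmetric open sets $U^0\supset\Lambda_0\cup\mathcal A$ and $U^1\supset\Lambda_1$.

Let $\mathcal X$ be the Banach space of bounded holomorphic traceless matrix functions on $\Delta$. For $\xi\in\mathcal X$ with $\|\xi\|<r_0$, define the modified target

$$
H_\xi=\begin{pmatrix}a&b\\c&d\end{pmatrix}
=\begin{cases}GF&\text{on }U^0,\\ GFe^{\xi}&\text{on }U^1.\end{cases}
$$

For small $r_0$, it is uniformly bounded and $|a|\ge1/2$. The factor $e^\xi$ anticipates the correction that will restore unitarity.

*Step 2: Truncation.* Every bounded holomorphic $f$ on the band $U_{j+1}\cap W_j$, for $j=0,2$, can be split as

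$$
f=S_jf+S_j'f . \tag{5}
$$

Here $S_jf$ is bounded and holomorphic on $U_{j+1}$, and $S_j'f$ is bounded and holomorphic on $W_j$. Both maps are bounded, linear and preserve reality (see Appendix A).

Put $q_j=(R/t^j)^m$, so that $|q_j|>1$ on the band. For $f$ bounded and holomorphic on $U_{j+1}$, define

$$
T_jf=\begin{cases}f-q_jS_j(f/q_j)&\text{on }U_{j+1},\\ q_jS_j'(f/q_j)&\text{on }W_j.\end{cases}
$$

The two expressions agree on the band by Eq. (5). Thus $T_jf$ is holomorphic on $\Delta\setminus\{0\}$, with a pole of order at most $km$, and

$$
|T_jf-f|\le C\|f\||q_j|\ \text{ on }U_{j+1},
\qquad |T_jf|\le C\|f\||q_j|\ \text{ on }W_j . \tag{6}
$$

*Step 3: Unit determinant.* Set

$$
a_m=T_2a,\qquad b_m=T_2b+\Gamma R^m .
$$

On $U_1$ we have $|q_2|\le t^{-m}$, so $|a_m|\ge1/4$ there for large $m$. On $W_0$, Eq. (6) gives $|T_2b|\le C|R|^m$. A sufficiently large constant $\Gamma>0$ therefore ensures $|b_m|\ge|R|^m\ge1$ on $W_0$. The purpose of the added term is to keep the zeros of $a_m$ and $b_m$ apart.

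The function $\chi=1/(a_mb_m)$ is now holomorphic and bounded by 4 on $U_1\cap W_0$. Define

$$
\chi_1=S_0\chi,\qquad \chi_2=S_0'\chi,\qquad \ell=T_0(c/a+\chi_1),
$$

and

$$
L=\begin{cases}
\begin{pmatrix}1&0\\ \ell-\chi_1&1\end{pmatrix}\begin{pmatrix}a_m&b_m\\0&1/a_m\end{pmatrix}&\text{on }U_1,\\[3ex]
\begin{pmatrix}1&0\\ \ell+\chi_2&1\end{pmatrix}\begin{pmatrix}a_m&b_m\\-1/b_m&0\end{pmatrix}&\text{on }W_0 .
\end{cases} \tag{7}
$$

The expressions agree on the overlap because $\chi_1+\chi_2=1/(a_mb_m)$. Hence $L$ is holomorphic on $\Delta\setminus\{0\}$ and has determinant exactly one. Its pole at the origin has order at most $2km$, which comes from the products $\ell a_m$ and $\ell b_m$.

Where $|R|\le1$, the functions $a_m$, $b_m$ and $\ell-\chi_1$ differ from $a$, $b$ and $c/a$ by $O(|R|^m)$. Since

$$
H_\xi=\begin{pmatrix}1&0\\c/a&1\end{pmatrix}\begin{pmatrix}a&b\\0&1/a\end{pmatrix},
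$$

we have $L=H_\xi+O(|R|^m)$ there. The matrix $M_\xi=G^{-1}L$ thus has a pole of order at most $2km+n_0$ and obeys

$$
M_\xi=F+O(|R|^m)\ \text{ on }\Lambda_0\cup\mathcal A,
\qquad M_\xi=Fe^\xi+O(|R|^m)\ \text{ on }\Lambda_1 . \tag{8}
$$

We built $M_\xi$ from $\xi$ using bounded linear maps, exponentials, products and inverses of functions bounded away from zero. Its restriction to $\mathcal A$ therefore depends holomorphically on $\xi$ in the supremum norm. It is real when $\xi$ is real.

*Step 4: Unitarity.* Since $F$ is real and unitary on $\mathbb T$, we have $\widetilde FF=1$ on $\mathcal A$. By Eq. (8), $\widetilde M_\xi M_\xi=1+O(\tau^m)$ on $\mathcal A$, uniformly in $\xi$. We now choose $\xi$ so that

$$
\widetilde M_\xi M_\xi=e^{\widetilde\xi}e^{\xi}\quad\text{on }\mathcal A . \tag{9}
$$

Using the power series for the logarithm, and decreasing $r_0$ if necessary, define

$$
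E(\xi)=\log(\widetilde M_\xi M_\xi)-\log(e^{\widetilde\xi}e^\xi)+\xi+\widetilde\xi .
$$

This function is traceless, satisfies $\widetilde E=E$, and has norm $O(\tau^m+\|\xi\|^2)$.

Write $E=\sum_jE_jz^j$ and set $\Psi(\xi)=E_0/2+\sum_{j>0}E_jz^j$. The estimate $\|E_{-j}\|\le\rho^{-j}\|E\|$ bounds the negative powers on $|z|\ge1$. The maximum principle then gives $\|\Psi\|\le C\|E\|$ on $\Delta$. Consequently, $\Psi$ maps holomorphically into $\mathcal X$, with

$$
\Psi+\widetilde\Psi=E,\qquad \|\Psi(\xi)\|\le C_0(\tau^m+\|\xi\|^2).
$$

Fix $r>0$ with $2r<r_0$ and $16C_0r\le1$, and take $m$ so large that $C_0\tau^m\le r/4$. Then $\|\Psi\|\le r/2$ on the ball of radius $2r$. By Cauchy's estimate, $\Psi$ is a contraction with constant $1/2$ on the closed ball of radius $r$. It preserves reality, so it has a real fixed point $\xi$, and $\|\xi\|\le2C_0\tau^m$. At this point $E(\xi)=\xi+\widetilde\xi$, which gives Eq. (9).

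Finally, let $V=M_\xi e^{-\xi}$. It is real, has determinant one, and satisfies $\widetilde VV=1$ on $\mathcal A$. The identity $V={\rm adj}\,\widetilde V$ continues it to $\mathbb C\setminus\{0\}$, with poles of order at most $2km+n_0$ at zero and at infinity. Thus $V\in\mathcal V_{2km+n_0}$. The bounds (4) follow from Eq. (8), because the factor $e^{\xi}$ cancels exactly on $\Lambda_1$. ∎

## V. Universality of sl(2,ℂ) quantum signal processing

We can now determine the approximable functions. We call a nonempty compact set $K\subset\overline{\mathbb D}\setminus\{0\}$ *admissible* if it is symmetric and $\mathbb D\setminus K$ is connected. The last condition is the usual one in Runge's theorem, since uniform convergence propagates into the holes of a set.

**Theorem 1.** *Let $K$ be admissible. A map $F:K\to$* SL(2,ℂ) *is a uniform limit of even sequences (2) if and only if it is continuous, real, holomorphic in the interior of $K$, and unitary on $K\cap\mathbb T$.*

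We use two classical results. Mergelyan's theorem [19] applies to a compact set whose complement in the sphere has finitely many components. It states that a continuous function on the set, holomorphic in its interior, is a uniform limit of rational functions with poles at one prescribed point of each component.

Hilbert's lemniscate theorem [14, Theorem 5.5.8] applies to a compact set with connected complement and any neighborhood of it. It provides a polynomial with modulus less than 1 on the set and greater than 1 outside the neighborhood.

*Proof.* The four conditions hold for each sequence and pass to uniform limits.

For the converse, we first extend $F$ to $\mathbb T$. Set $F(\pm1)=1$ wherever these values are not yet defined. On each remaining arc of the upper semicircle, join the endpoint values by a shortest geodesic in SU(2), at constant speed. Uniform continuity shows that this extension is continuous. Extend it to the lower semicircle by conjugation.

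Next, extend $F$ to $\widehat K=K\cup\mathbb T\cup K^{-1}$ by $F(1/z)=F(z)^{-T}$. This is consistent on $\mathbb T$, and Morera's theorem shows that $F$ is holomorphic in the interior of $\widehat K$. The complement of $\widehat K$ has two components, containing $0$ and $\infty$. Hence $F$ is uniformly approximated on $\widehat K$ by matrix Laurent polynomials $M$.

The target is fixed by the commuting isometries $M\mapsto\overline{M(\bar z)}$ and $M\mapsto{\rm adj}\,\widetilde M$. By averaging, we may assume that $M$ is fixed by them too. Then $\det M(1/z)=\det M(z)$, and $\det M$ is close to 1 on $\widehat K$. With the principal square root,

$$
F_1=M/\sqrt{\det M}
$$

is real and holomorphic on a neighborhood $O$ of $\widehat K$, has determinant one, and is unitary on $\mathbb T$. It is arbitrarily close to $F$ on $K$. We may take $O$ symmetric and invariant under $z\mapsto1/z$.

Apply the lemniscate theorem to $\overline{\mathbb D}\cup K^{-1}$ and its neighborhood $\mathbb D\cup O$, obtaining a polynomial $p$. The real weight $R(z)=p(1/z)\overline{p(1/\bar z)}$ satisfies $|R|<1$ on $K\cup\mathbb T$, and its set $\Lambda$ lies in $O$. Proposition 1, with $\Lambda_1$ empty, gives sequences that converge uniformly to $F_1$ on $K$. ∎

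Two special cases are worth stating. On a compact set of signals with connected complement in the strip $0<\delta<\pi$, $\eta>0$, the reality condition only prescribes the values on the mirror image. Thus **every** holomorphic SL(2,ℂ)-valued function can be approximated there.

For $\delta=0$ and $0\le\eta\le\eta_0$, the set $K$ has no interior. Every continuous SU(1,1)-valued function that reduces to a phase rotation at $\eta=0$ can then be approximated. This controls the entire matrix, whereas Ref. [11] concerns one entry.

## VI. Optimal depth of sl(2,ℂ) quantum signal processing

Having established what is achievable, we turn to its cost. In this section, $K\subset\mathbb D$ is admissible and $\mathbb D\setminus K$ is regular for the Dirichlet problem. Regularity holds, for instance, when $K$ is a finite union of arcs and closed discs. The target $F$ satisfies the conditions of Theorem 1.

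Let $N_F(\varepsilon)$ be the least even length that achieves $\|V-F\|\le\varepsilon$ on $K$, and define

$$
\kappa(F)=\limsup_{\varepsilon\to0}\frac{N_F(\varepsilon)}{\ln(1/\varepsilon)} .
$$

Two harmonic functions on $\mathbb D\setminus K$ control this quantity. The first is the Green function $g$ with pole at the origin. The second is the harmonic measure $\omega$, with boundary values 1 on $K$ and 0 on $\mathbb T$. We set $g=0$ and $\omega=1$ on $K$.

By Schwarz reflection and Hopf's lemma, the ratio $h=g/\omega$ extends continuously and positively to $\mathbb T$. Define

$$
\gamma_K=\min_{\mathbb T}h,\qquad \Omega_\gamma=\{z\in\mathbb D\setminus\{0\}:h(z)<\gamma\},
$$
$$
\gamma_F=\sup\{\gamma\le\gamma_K: F\text{ continues holomorphically to }\Omega_\gamma\}, \tag{10}
$$

with $\gamma_F=0$ if there is no such continuation. The sets $\Omega_\gamma$ shrink to $K$ as $\gamma\to0$, so $\gamma_F>0$ exactly when $F$ is analytic near $K$.

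Every component of $\Omega_\gamma$ meets $K$, by the minimum principle for $g-\gamma\omega$. A regular set has no isolated points, so continuations to $\Omega_\gamma$ are unique. In particular, they are real and have determinant one.

We call $F$ *exceptional* if $\gamma_F=\gamma_K$ and $F$ continues analytically across an arc of $\mathbb T$ on which it is unitary. Targets that are already QSP sequences are exceptional.

**Theorem 2.** *Under these assumptions, with $1/0=\infty$:*

*(a) Every target satisfies $\kappa(F)\le4/\gamma_F$.*

*(b) Every non-exceptional target satisfies $\kappa(F)\ge2/\gamma_F$.*

*(c) Suppose that $F=M/\sqrt{\det M}$ near $K$, where $M$ is a matrix Laurent polynomial whose determinant has only simple zeros in $\mathbb D\setminus\{0\}$. If $\gamma_F<\gamma_K$, then*

$$
\kappa(F)=4/\gamma_F .
$$

*Such targets exist for every value $\gamma_F\in(0,\gamma_K)$, so the constant in (a) cannot be improved.*

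*Proof of (a).* Fix $0<\gamma_1<\gamma_3<\gamma_F$. In Appendix B we construct a real weight $R$, with a pole of some order $k$ as in Proposition 1, such that

$$
|R|=\tfrac12\ \text{on }\mathbb T,\qquad
|R|\le e^{-\gamma_1k}\ \text{on }K,\qquad
|R|>1\ \text{on }\partial\Omega_{\gamma_3}. \tag{11}
$$

The closure of $\Omega_{\gamma_3}$ lies in $\mathbb D$. Hence $\Lambda_1=\Lambda\cap\Omega_{\gamma_3}$ and $\Lambda_0=\Lambda\setminus\Lambda_1$ are compact, with $K\subset\Lambda_1$ and $\mathbb T\subset\Lambda_0$.

Apply Proposition 1 to the target that equals $F$ near $\Lambda_1$ and the identity near $\Lambda_0$. We obtain error $Ce^{-\gamma_1km}$ on $K$ with length at most $4km+2n_0$. Thus $\kappa(F)\le4/\gamma_1$, and we let $\gamma_1\to\gamma_F$. ∎

For the lower bounds, we need a Bernstein–Walsh estimate that uses boundedness on the circle.

**Lemma 2.** *Let $p_n$ be scalar or matrix Laurent polynomials of degree at most $n+n_1$, uniformly bounded on $\mathbb T$. Suppose that $\|p_n-f\|\le Ce^{-\gamma n}$ on $K$ for all large $n$. Then*

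$$
\|p_{n+1}-p_n\|\le C'e^{(n_1+1)g}\,e^{n(g-\gamma\omega)}\quad\text{on }\overline{\mathbb D}\setminus\{0\}, \tag{12}
$$

*and $p_n$ converges locally uniformly on $\Omega_\gamma$ to a continuation of $f$.*

*Proof.* The function $\ln\|p_{n+1}-p_n\|-(n+n_1+1)g+\gamma n\omega$ is subharmonic away from $K$ and the origin, and it is bounded above near the origin. Its boundary values on $K$ and $\mathbb T$ are bounded above independently of $n$. The maximum principle gives Eq. (12), whose right side is summable on $\Omega_\gamma$. ∎

*Proof of (b).* Suppose that $\kappa(F)<2/\gamma$ for some $\gamma>\gamma_F$. For every large $n$, some $V_n\in\mathcal V_n$ then has error at most $e^{-\gamma n}$. By Lemma 2, $F$ continues to $\Omega_\gamma$. The definition of $\gamma_F$ forces $\gamma_F=\gamma_K<\gamma$.

Choose a point of $\mathbb T$ where $h=\gamma_K$. Take a small connected neighborhood $O$ of it, invariant under $z\mapsto1/\bar z$, such that $h<\gamma$ on $O\cap\overline{\mathbb D}$. Summing Eq. (12) gives $\|V_n\|\le Cn$ on $O\cap\overline{\mathbb D}$. By Eq. (3), the same bound holds on all of $O$.

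The differences $V_{n+1}-V_n$ are thus $O(n)$ on $O$, and they are exponentially small on a closed disc in $O\cap\mathbb D$. By the two-constants theorem [14], they are exponentially small on every compact subset of $O$. The limit of $V_n$ continues $F$ across $O\cap\mathbb T$ and is unitary there. Hence $F$ is exceptional. ∎

*Proof of (c).* Write $s=\sqrt{\det M}$. Suppose that $\kappa(F)<4/\gamma$ for some $\gamma\in(\gamma_F,\gamma_K)$. For every large $n$, some $V_n\in\mathcal V_n$ then has error at most $e^{-\gamma n/2}$. The scalar Laurent polynomials

$$
p_n=\tfrac12{\rm Tr}\,[({\rm adj}\,M)V_n]
$$

have degree $n+O(1)$ and are uniformly bounded on $\mathbb T$. Because $V_n$ and $F$ both have determinant one,

$$
p_n-s=-\tfrac{s}{2}\det(V_n-F)=O(e^{-\gamma n})\quad\text{on }K . \tag{13}
$$

The trace therefore converges at twice the rate of the matrix.

By Lemma 2, $s$ continues to $\Omega_\gamma$. It cannot vanish there, because $s^2=\det M$ has only simple zeros. So $F=M/s$ continues to $\Omega_\gamma$, which contradicts $\gamma>\gamma_F$. Together with (a), this proves the equality. Examples for every value of $\gamma_F$ are given in Appendix B. ∎

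A constant non-unitary target has $\gamma_F=\gamma_K$ and is not exceptional, so its cost lies between $2/\gamma_K$ and $4/\gamma_K$. More generally, every non-exceptional target obeys $\kappa(F)\ge2/\gamma_K$, however smooth it is. The superexponential convergence familiar from Hamiltonian simulation [4] is therefore unavailable for these targets.

## VII. Dual circuits, hybrid circuits and robust squeezing

Let us return to the Ising chain. If $\theta$ ranges over a compact interval $I\subset(\pi/4,\pi/2)$, the signals $z=-i\cot\theta$ and their conjugates form an admissible set with no interior. For any continuous $f:I\to\mathbb C$, we can apply Theorem 1 to

$$
F=\begin{pmatrix}f&-1\\1&0\end{pmatrix}.
$$

Under the trace, $\phi_0$ can be absorbed into $\phi_N$. Static longitudinal fields can thus make the last trace in Eq. (1) approximate any continuous complex function of the coupling. If $f$ is real-analytic, $O(\ln(1/\varepsilon))$ spins suffice by Theorem 2.

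In a hybrid circuit, each signal is implemented by a measurement with Kraus operator $e^{-\eta/2}e^{iwX}$, which has norm one. On an input state $\varrho$, all $N$ measurements succeed with probability

$$
P=e^{-N\eta}\,{\rm Tr}(V\varrho V^\dagger).
$$

When $V$ is close to $F$, the trace is bounded above and below by positive constants. For an analytic target, the shortest sequence therefore gives

$$
P\ge\varepsilon^{\,4\eta/\gamma_F+o(1)} .
$$

The postselection overhead is polynomial in $1/\varepsilon$. For the targets of Theorem 2(c), the exponent is optimal within this gate-by-gate implementation.

No postselection is needed in Dirac's bosonic representation [3,20]. Its action on the mode operators is a smooth finite-dimensional representation of SL(2,ℂ). Our error bounds thus carry over to optical input-output matrices, up to a constant factor. A natural task in this setting is to produce a prescribed gate that is insensitive to the signal up to a given order.

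**Corollary 1.** *Let $S\subset\mathbb D\setminus\{0\}$ be finite and symmetric, and choose $A_s\in$* SL(2,ℂ) *with $A_{\bar s}=\overline{A_s}$. For every $m\ge1$, a sequence of length $O(m)$ satisfies*

$$
V(z)=A_s+O((z-s)^m)\quad\text{at every }s\in S .
$$

*For a single squeezing signal $s=e^{-\eta}$ and a non-unitary gate $A$, the least even length $N_m$ obeys*

$$
2\coth\frac\eta2\le\liminf_{m\to\infty}\frac{N_m}{m}\le\limsup_{m\to\infty}\frac{N_m}{m}\le4\coth\frac\eta2 . \tag{14}
$$

*Proof.* Let $B$ be the real Blaschke product with simple zeros at $S$. For large $k$, the weight $R=B/(2z^k)$ has modulus greater than 1 on small disjoint circles around the points of $S$. Apply Proposition 1 with target $A_s$ inside these circles and the identity outside. The first bound in Eq. (4) gives the required order of vanishing.

For one signal, $B=(z-s)/(1-sz)$. The outward radial derivative of $\ln|B|$ on $\mathbb T$ is $(1-s^2)/|1-sz|^2$. Its maximum is $\coth(\eta/2)$, attained at $z=1$.

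If $k/j>\coth(\eta/2)$, then $|B^j/z^k|>1$ on a circle just inside $\mathbb T$. Take $R=\lambda B^j/z^k$ with $\lambda<1$ close to 1, and take the target to be $A$ inside this circle and the identity outside. Proposition 1 gives order $jm$ with length $4km+O(1)$. This proves the upper bound.

For the lower bound, suppose that $V\in\mathcal V_n$ achieves order $m$ along a subsequence with $n/m\le\nu<\nu'<\coth(\eta/2)$. The maximum principle gives

$$
\|V-A\|\le(1+\|A\|)\,|B|^m|z|^{-n}\quad\text{in }\mathbb D\setminus\{0\}.
$$

Near $z=1$ and inside the disc, we have $|B|\le|z|^{\nu'}$. So $V$ is uniformly bounded and converges to $A$ there. By Eq. (3), it is uniformly bounded on a full neighborhood of $z=1$. Vitali's theorem then gives $V(1)\to A$, which is impossible because $V(1)$ is unitary. ∎

## VIII. Conclusions

In summary, we have proved an approximation theorem for the complexified QSP sequences of Ref. [3]. Analyticity and the symmetries of the sequence are the only obstructions to universality, and one statement covers su(2), su(1,1) and sl(2,ℂ) signals. For non-real signals, the worst-case cost of an analytic target is $(4/\gamma_F+o(1))\ln(1/\varepsilon)$. This value is attained by normalized polynomial Kraus operators under the conditions of Theorem 2(c).

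Several questions remain open. For individual targets outside that class, including constant gates, a factor of two separates our upper and lower bounds. Theorem 2 also excludes signal sets that touch the unit circle, although Theorem 1 covers them. Finally, our construction consists of Cauchy transforms, a contraction and layer stripping, and we have not analyzed its numerical stability. It would be interesting to combine it with the nonlinear Fourier methods that are available for su(2) [7].

## Appendix A: Splitting a function on a band

Here we prove Eq. (5) by the standard solution of the additive Cousin problem. Choose a smooth function $\vartheta=\psi(|R|)$, where $\psi=1$ near $[0,t^j]$ and $\psi=0$ near $[t^{j+1},\infty]$. Since $|R|<1$ on $\mathcal A$, the function $f\,\bar\partial\vartheta$ has compact support in the band $U_{j+1}\cap W_j$. Its Cauchy transform

$$
v(z)=\frac1\pi\int\frac{f(\zeta)\,\bar\partial\vartheta(\zeta)}{z-\zeta}\,d^2\zeta
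$$

satisfies $\bar\partial v=f\,\bar\partial\vartheta$ and $\|v\|\le C\|f\|$. Set

$$
S_jf=(1-\vartheta)f+v\ \text{ on }U_{j+1},\qquad S_j'f=\vartheta f-v\ \text{ on }W_j ,
$$

where the products are extended by zero outside the band. Both functions are annihilated by $\bar\partial$, and their sum on the band is $f$. The maps are bounded and linear. They preserve reality because $\vartheta(\bar z)=\vartheta(z)$.

## Appendix B: The weight and the extremal targets

We first construct the weight in Eq. (11). Choose $\gamma_2\in(\gamma_1,\gamma_3)$ and put $u=g-\gamma_2\omega$. This function is continuous on $\overline{\mathbb D}\setminus\{0\}$, is harmonic off $K$, and attains its minimum $-\gamma_2$ on $K$. Hence $u+\ln|z|$ is subharmonic in $\mathbb D$ and vanishes on $\mathbb T$. The Riesz decomposition [14] gives

$$
u(z)=-\ln|z|+\int\ln\left|\frac{z-\zeta}{1-\bar\zeta z}\right|d\mu(\zeta),
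$$

where $\mu$ is a finite positive symmetric measure on $K$.

Approximate $\mu$ weakly by symmetric measures on $K$ made of atoms of mass $1/k$. Let $B_k$ be the real Blaschke product with zeros at these atoms, and put $R_k=B_k/(2z^k)$. Then $|R_k|=1/2$ on $\mathbb T$, and $k^{-1}\ln|R_k|\to u$ uniformly on compact subsets of $\mathbb D\setminus(K\cup\{0\})$.

On $\partial\Omega_{\gamma_3}$, we have $u=(\gamma_3-\gamma_2)\omega>0$. On the boundary of a small neighborhood of $K$, we have $u<-\gamma_1$. For large $k$, the same inequalities hold for $k^{-1}\ln|R_k|$, and the maximum principle extends the second one to $K$. This proves Eq. (11).

Next, fix $\gamma\in(0,\gamma_K)$ and let $u=g-\gamma\omega$. We claim that the components of $\Omega_\gamma$ are simply connected. By the maximum principle, the set $\{u>0\}\cup\{0\}$ is connected. It contains an inner collar of $\mathbb T$, since $\gamma<\gamma_K$. A Jordan curve in $\Omega_\gamma$ therefore cannot enclose the origin. Thus $u$ is subharmonic inside such a curve, and hence negative there, which proves the claim.

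Choose a non-real point $z_1\in\partial\Omega_\gamma$, and set

$$
p(z)=(z-z_1)(z-\bar z_1),\qquad M={\rm diag}(p,1).
$$

The polynomial $p$ is positive on the real axis and has no zeros in $\Omega_\gamma$. It therefore has a real holomorphic square root there. The target

$$
F={\rm diag}\big(\sqrt p,\,1/\sqrt p\big)
$$

is holomorphic on $\Omega_\gamma$. It cannot continue to $\Omega_{\gamma'}$ for any $\gamma'>\gamma$, because that set contains the simple zero $z_1$ of $F_{11}^2=p$. Hence $\gamma_F=\gamma$, which completes the proof of Theorem 2(c).
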